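\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ncal}{\mathcal N}
\newcommand{\qcal}{\mathcal Q}
\newcommand{\wcal}{\mathcal W}

\title{Countable unions of boxes after adding Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We isolate a ``box principle'' about complements of countable unions of
boxes in the finite powers of $\kappa$, and show in ZFC that it implies the
principles $C^s(\kappa)$, $\hat C^s(\kappa)$ and $F^s(\kappa)$ of Juh\'asz,
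Soukup and Szentmikl\'ossy.

In section \ref{sc:cohen} we verify it in Cohen extensions by pressing down,
counting, and taking the union of finitely many conditions. This gives a short
proof of their theorem that the three principles hold after adding any number
of Cohen reals, whenever $\kappa$ is regular and $\omega$-inaccessible in the
ground model.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:int}

Many properties of Cohen extensions follow from a few statements about
matrices of subsets of $\omega$, which can be applied without any knowledge of
forcing. Juh\'asz, Soukup and Szentmikl\'ossy introduced these statements in
\cite{JSS}. Their main theorem says that {\em if $\kappa$ is regular and
$\omega$-inaccessible in $V$ (that is, $\mu^\omega<\kappa$ for all
$\mu<\kappa$), then $C^s(\kappa)$, $\hat C^s(\kappa)$ and $F^s(\kappa)$ hold
in every extension of $V$ by any number of Cohen reals}.

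Their proof passes to an intermediate model in which the rows of the matrix
have isomorphic names with disjoint supports. It then moves a forced statement
around by automorphisms and produces stationary sets by genericity. For
$F^s(\kappa)$ it also needs a second isomorphism argument and a lemma on the
intersection of mutually generic extensions.

Two other approaches are known. Brendle and Fuchino \cite{BF} derive all three
principles from a stronger one about definable colourings, which they obtain
from a general theorem on product forcing. The other approach goes through
principles about elementary submodels: SEP of Juh\'asz and Kunen \cite{JK},
and Shelah's Princ (see \cite{GS}). The latter yields $C^s(\kappa)$ and
$\hat C^s(\kappa)$ (see \cite[Figure 1]{BF}), but we know of no earlier proof
of $F^s(\kappa)$ along these lines. The proof in \cite{GS} that Cohen forcing
gives Princ uses both chains of submodels and automorphisms.

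In this paper we prove the full theorem of \cite{JSS} without isomorphic
names, automorphisms, intermediate extensions or elementary submodels, and with
no case distinction on the number of reals added. Forcing is used for one
statement only: on a stationary set, the complement of a countable union of
boxes is again such a union. Since its conclusion has the same form as its
hypothesis, this statement can be applied repeatedly. One application gives
$C^s(\kappa)$, and two give each of $\hat C^s(\kappa)$ and $F^s(\kappa)$.

This formulation, its direct proof, and the derivation of $F^s(\kappa)$ from it
are what we believe to be new. The underlying idea of approximating a real from
outside comes from the work on SEP and Princ; exact references are given in
section \ref{sc:cohen}. We do not reprove the stronger results of \cite{BF}.

Besides the basic theory of c.c.c.\ forcing \cite[Chapter VII]{Ku}, we use
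three textbook facts about a regular uncountable $\kappa$
\cite[Chapter 8]{Je}. A union of fewer than $\kappa$ non-stationary sets is
non-stationary; a regressive function on a stationary set is constant on a
stationary subset (Fodor); and every stationary set splits into two disjoint
stationary sets (Solovay).

\section{The principles and their connection}\label{sc:principles}

In this section we work in ZFC. We fix a regular cardinal $\kappa>\omega_1$ and
the stationary set
\[
E=\{\alpha<\kappa:\cf(\alpha)>\omega\}.
\]
For $S\subseteq\kappa$ and $k<\omega$, let $(S)^k$ be the set of injective
sequences of length $k$ from $S$. Countable families may be finite or empty.

\begin{definition}\label{df:box}
The {\em box} of dimension $k$ with {\em sides}
$D_0,\dots,D_{k-1}\subseteq\kappa$ is
\[
(D_0,\dots,D_{k-1})=\{s\in(\kappa)^k: s(i)\in D_i\text{ for all }i<k\}.
\]
It is {\em stationary} if all its sides are. A {\em $\sigma$-box} of dimension
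$k$ is a union of countably many boxes of dimension $k$.
\end{definition}

By a {\em matrix} we mean a family
$\langle A(\alpha,n):\alpha<\kappa,\ n<\omega\rangle$ of subsets of $\omega$.
For $t\in\omega^{<\omega}$ and $s\in(\kappa)^{|t|}$ we write
\[
A(s,t)=\bigcap_{i<|t|}A(s(i),t(i)).
\]
In this language the principles of \cite{JSS} read as follows.

\begin{definition}\label{df:principles}
Each of the three principles below asserts that, for every matrix and every
$T\subseteq\omega^{<\omega}$, at least one of its two alternatives holds.

\smallskip\noindent Principle $C^s(\kappa)$:
\begin{enumerate}
\item for some stationary $S\subseteq\kappa$, we have $A(s,t)\ne\emptyset$ for
all $t\in T$ and $s\in(S)^{|t|}$;
\item for some $t\in T$ and some stationary box $Q$ of dimension $|t|$, we have
$A(s,t)=\emptyset$ for all $s\in Q$.
\end{enumerate}

\noindent Principle $\hat C^s(\kappa)$:
\begin{enumerate}
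\item for some stationary $S\subseteq\kappa$, the set $A(s,t)$ is finite for
all $t\in T$ and $s\in(S)^{|t|}$;
\item for some $t\in T$ and some stationary box $Q$ of dimension $|t|$, the set
$A(s,t)$ is infinite for all $s\in Q$.
\end{enumerate}

\noindent Principle $F^s(\kappa)$:
\begin{enumerate}
\item for some stationary $S\subseteq\kappa$, the family
$\{A(s,t):t\in T,\ s\in(S)^{|t|}\}$ is countable;
\item for some $t\in T$ and some stationary box $Q$ of dimension $|t|$, we have
$A(u,t)\ne A(v,t)$ whenever $u,v\in Q$ and $u(i)\ne v(i)$ for all $i<|t|$.
\end{enumerate}
\end{definition}

As $A(\emptyset,\emptyset)=\omega$, putting the empty sequence into $T$ makes
alternative (2) of $\hat C^s(\kappa)$ trivial and does not affect alternative
(1) of the other two principles. So we assume that $\emptyset\notin T$ and that
all dimensions are positive.

We now state the box principle.

\begin{definition}\label{df:b}
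Principle $B^s(\kappa)$ asserts the following. For every stationary
$S\subseteq E$ and every countable family $\wcal$ of $\sigma$-boxes, each with
a specified dimension, there is a stationary $S'\subseteq S$ such that
\[
(S')^k\setminus W\text{ is a union of countably many stationary boxes}
\]
whenever $W\in\wcal$ has dimension $k$.
\end{definition}

Either all these unions are empty or one of them is not. Thus $B^s(\kappa)$
gives the following dichotomy for such $S$ and $\wcal$, where $k$ denotes the
dimension of $W$.
\begin{itemize}
\item[$(*)$] {\em Either there is a stationary $S'\subseteq S$ with
$(S')^k\subseteq W$ for all $W\in\wcal$, or $(S)^k\setminus W$ contains a
stationary box for some $W\in\wcal$.}
\end{itemize}

\begin{theorem}\label{tm:b-c}
$B^s(\kappa)$ implies $C^s(\kappa)$ and $\hat C^s(\kappa)$.
\end{theorem}

\begin{proof}
Fix a matrix and $T$. For $t\in T$ and $m<\omega$ the set
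\[
Q(t,m)=\{s\in(\kappa)^{|t|}:m\in A(s,t)\}
\]
is a box, whose $i$-th side is $\{\alpha:m\in A(\alpha,t(i))\}$. Applied to $E$
and the $\sigma$-boxes $\bigcup_{m<\omega}Q(t,m)$, $t\in T$, the dichotomy
$(*)$ gives the two alternatives of $C^s(\kappa)$.

For $\hat C^s(\kappa)$, apply $B^s(\kappa)$ to $E$ and the $\sigma$-boxes
$\bigcup_{m\ge n}Q(t,m)$, where $t\in T$ and $n<\omega$. We get a stationary
$S\subseteq E$ such that each $\{s\in(S)^{|t|}:A(s,t)\subseteq n\}$ is a
$\sigma$-box. Taking the union over $n$, we see that
\[
W_t=\{s\in(S)^{|t|}:A(s,t)\text{ is finite}\}
\]
is a $\sigma$-box. Applied to $S$ and $\{W_t:t\in T\}$, the dichotomy $(*)$
gives the two alternatives of $\hat C^s(\kappa)$.
\end{proof}

The third principle is obtained in the same way, after doubling the dimension.

\begin{theorem}\label{tm:b-f}
$B^s(\kappa)$ implies $F^s(\kappa)$.
\end{theorem}

\begin{proof}
Fix a matrix and $T$. For $t\in T$ write $k=|t|$, and let $u,v$ range over
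sequences of length $k$. The set
\[
\{u\cat v\in(\kappa)^{2k}:A(u,t)\ne A(v,t)\}
\]
is a $\sigma$-box. Indeed, it is the union, over $m<\omega$ and $i<k$, of the
boxes defined by ``$m\in A(u,t)$ and $m\notin A(v(i),t(i))$'' and of those with
$u$ and $v$ interchanged. So $B^s(\kappa)$ gives a stationary $S\subseteq E$
and, for each $t\in T$, a countable family $\qcal_t$ of stationary boxes with
\begin{equation}\tag{$+$}
\bigcup\qcal_t=\{u\cat v\in(S)^{2k}:A(u,t)=A(v,t)\}.
\end{equation}

For $Q=(D_0,\dots,D_{2k-1})\in\qcal_t$ let $Q^-=(D_0,\dots,D_{k-1})$. The map
$u\mapsto A(u,t)$ is constant on $Q^-$. To see this, let $u,u'\in Q^-$. Since
the sides are infinite, there is $v\in(D_k,\dots,D_{2k-1})$ whose range misses
$\ran u\cup\ran u'$. Then $u\cat v$ and $u'\cat v$ are in $Q$, so
$A(u,t)=A(v,t)=A(u',t)$. Consequently this map takes only countably many values
on the $\sigma$-box
\[
W_t=\bigcup\{Q^-:Q\in\qcal_t\}.
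\]

Apply $(*)$ to $S$ and $\{W_t:t\in T\}$. Its first case gives alternative (1)
of $F^s(\kappa)$, because $T$ is countable.

In the second case we have $t\in T$ and a stationary box
$(H_0,\dots,H_{k-1})\subseteq(S)^k\setminus W_t$. We may assume that its sides
are pairwise disjoint. (The sets $H_i$ cut $\kappa$ into finitely many cells.
Split each stationary cell into $k$ stationary pieces, and replace $H_i$ by the
$i$-th piece of a stationary cell contained in it.) If $u,v$ lie in this box
and $u(i)\ne v(i)$ for all $i<k$, then $u\cat v\in(S)^{2k}$. On the other hand
$u\cat v\notin\bigcup\qcal_t$, since $u\notin W_t$. By $(+)$ we get
$A(u,t)\ne A(v,t)$, so alternative (2) holds.
\end{proof}

\section{The box principle in the Cohen model}\label{sc:cohen}

Let $\lambda$ be any cardinal, let $P=\Fn(\lambda,2)$ be the poset of finite
partial functions from $\lambda$ to $2$, and let $G$ be $P$-generic over $V$.
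Since $P$ is c.c.c., it preserves cardinals and cofinalities.

The plan is as follows. We record in one real $x_\alpha$ the sides of the given
boxes to which $\alpha$ belongs. A name for $x_\alpha$ provides countably many
``envelopes'', and on a stationary set the family of envelopes does not depend
on $\alpha$. The sides of the new boxes will be the sets of those $\alpha$ for
which $x_\alpha$ lies inside a given envelope.

These ingredients have earlier sources. Coding countably many rectangles by
reals is classical, and their study in Cohen extensions goes back to Kunen
\cite{Ku2}. Shelah and Stepr\=ans showed that the ground model approximations
of a real in a Cohen extension are countably generated (see
\cite[Section 3]{FG}). Our envelopes are a variant of the sets $c_r$ in the
proof of \cite[Theorem 4.3]{GS}, which follows a note of Fuchino. Obtaining the
sides from a fixed small family of supersets is the idea of Shelah's proof that
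Princ implies $C^s(\kappa)$; see \cite[Theorem 3.3]{GS}. Our use of Fodor's
lemma is the opening step of the usual proof of the stationary $\Delta$-system
theorem, as given in \cite{JSS}.

\begin{definition}\label{df:name}
Put $J=\omega\times\omega\times\omega$. By a {\em name} we mean a set
$N\subseteq J\times P$ which belongs to $V$ and is countable there. Its value
and its (countable) support are
\begin{align*}
N[G]&=\{j:\langle j,q\rangle\in N\text{ for some }q\in G\},\\
\supp(N)&=\bigcup\{\dom(q):\langle j,q\rangle\in N\}.
\end{align*}
Given a set $R\subseteq\lambda$ in $V$ and $p\in P$, the {\em $p$-envelope} of
$N$ over $R$ is the name
\[
N^p=\{\langle j,q\rest R\rangle:\langle j,q\rangle\in N
\text{ and $q$ is compatible with $p$}\}.
\]
\end{definition}

Two properties are immediate from the definition.
\begin{itemize}
\item[(a)] If $p\in G$, then $N[G]\subseteq N^p[G]$.
\item[(b)] The name $N^p$ depends only on $p\rest\supp(N)$. Hence
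$\{N^p:p\in P\}$ is, in $V$, a countable family of countable subsets of
$J\times\Fn(R,2)$.
\end{itemize}

\begin{lemma}[Amalgamation lemma]\label{lm:amalg}
Let $R\subseteq\lambda$ and $Z\subseteq J^k$ be in $V$, and let
$N_0,\dots,N_{k-1}$ be names with $\supp(N_i)\cap\supp(N_l)\subseteq R$ for
$i\ne l$. If $\prod_{i<k}N_i[G]$ is disjoint from $Z$, then so is
$\prod_{i<k}N_i^p[G]$ for some $p\in G$.
\end{lemma}

\begin{proof}
Let $p\in G$ force that $\prod_{i<k}N_i[\dot G]$ is disjoint from $Z$. Suppose
that $\langle j_0,\dots,j_{k-1}\rangle\in Z$ and $j_i\in N_i^p[G]$ for all
$i<k$. Choose $\langle j_i,q_i\rangle\in N_i$ such that $q_i$ is compatible
with $p$ and $q_i\rest R\in G$. For $i\ne l$ the domains of $q_i$ and $q_l$
meet only inside $R$, where both conditions agree with $\bigcup G$. Therefore
\[
p\cup q_0\cup\dots\cup q_{k-1}
\]
is a condition. It extends $p$ and forces $j_i\in N_i[\dot G]$ for all $i<k$,
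contrary to the choice of $p$.
\end{proof}

\begin{theorem}\label{tm:b}
If $\kappa$ is regular and $\omega$-inaccessible in $V$, then $B^s(\kappa)$
holds in $V[G]$.
\end{theorem}

\begin{proof}
Note that $\kappa>(2^\omega)^V\ge\omega_1$. We work in $V[G]$; in particular,
stationarity always refers to $V[G]$. Let $S\subseteq E$ be stationary, and let
\[
W_e=\bigcup_{m<\omega}(U_{e,m,0},\dots,U_{e,m,k_e-1})\qquad(e<\omega)
\]
be the given $\sigma$-boxes. (Finite lists may be padded with empty boxes.) Put
\begin{align*}
x_\alpha&=\{(e,m,i)\in J:i<k_e\text{ and }\alpha\in U_{e,m,i}\},\\
Z_e&=\{\langle(e,m,0),\dots,(e,m,k_e-1)\rangle:m<\omega\}.
\end{align*}
Each $Z_e$ is in $V$, being defined from the two integers $e$ and $k_e$. For
$s\in(\kappa)^{k_e}$ we have
\begin{equation}\tag{$\dag$}
s\in W_e\iff\prod_{i<k_e}x_{s(i)}\text{ meets }Z_e.
\end{equation}
Taking nice names, which are countable by the c.c.c., we find a sequence of
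names $\langle N_\alpha:\alpha<\kappa\rangle\in V$ with
$x_\alpha=N_\alpha[G]$. We now shrink $S$ three times.

First let $R_\alpha=\bigcup_{\beta<\alpha}\supp(N_\beta)$. If $\alpha\in S$,
then $\cf(\alpha)>\omega$, so the countable set $\supp(N_\alpha)\cap R_\alpha$
is contained in $R_\gamma$ for some $\gamma<\alpha$. By Fodor's lemma one
$\gamma$ works for all $\alpha$ in a stationary $S_0\subseteq S$. The set
$R=R_\gamma$ belongs to $V$, has size less than $\kappa$ there, and satisfies
\begin{equation}\tag{$\ddag$}
\supp(N_\alpha)\cap\supp(N_\beta)\subseteq R
\quad\text{for distinct }\alpha,\beta\in S_0.
\end{equation}
All envelopes are taken over this $R$.

Next, computing in $V$ with $\mu=|R|+\omega$, we see from (b) that there are at
most $(\mu^\omega)^\omega=\mu^\omega<\kappa$ possibilities for the family
$\{N_\alpha^p:p\in P\}$. As $\kappa$ is still regular in $V[G]$, this is one
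and the same countable family $\ncal$ for all $\alpha$ in a stationary
$S_1\subseteq S_0$.

Finally, remove from $S_1$ those of the countably many sets
$\{\alpha\in S_1:x_\alpha\subseteq N[G]\}$, $N\in\ncal$, which are
non-stationary. What remains is a stationary set $S'$, and each
\[
D_N=\{\alpha\in S':x_\alpha\subseteq N[G]\}\qquad(N\in\ncal)
\]
is either empty or stationary.

We claim that $S'$ is as required. Fix $e$, put $k=k_e$, and let
$s\in(S')^k\setminus W_e$. By $(\dag)$ and $(\ddag)$, lemma \ref{lm:amalg}
applies to $N_{s(0)},\dots,N_{s(k-1)}$ and $Z_e$. It gives $p\in G$ such that
the envelopes $M_i=N_{s(i)}^p\in\ncal$ satisfy
\[
Z_e\cap\prod_{i<k}M_i[G]=\emptyset.
\]
By $(\dag)$ the box $(D_{M_0},\dots,D_{M_{k-1}})$ is contained in
$(S')^k\setminus W_e$. By (a) it contains $s$, so its sides are non-empty and
hence stationary. Since $\ncal$ is countable, only countably many boxes arise
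as $s$ varies, and their union is $(S')^k\setminus W_e$.
\end{proof}

Together with the results of section \ref{sc:principles}, this proves the
theorem of Juh\'asz, Soukup and Szentmikl\'ossy.

\begin{theorem}\label{tm:main}
Let $\kappa$ be regular and $\omega$-inaccessible in $V$, let $\lambda$ be any
cardinal, and let $G$ be $\Fn(\lambda,2)$-generic over $V$. Then
$C^s(\kappa)$, $\hat C^s(\kappa)$ and $F^s(\kappa)$ hold in $V[G]$.
\end{theorem}

\begin{proof}
By theorem \ref{tm:b}, $V[G]$ satisfies $B^s(\kappa)$. Apply theorems
\ref{tm:b-c} and \ref{tm:b-f} in $V[G]$.
\end{proof}

\end{document}
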